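\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ccx}{\preccurlyeq_{ccx}}

\title{Maximal Wasserstein dependence between Gaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
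Wasserstein dependence coefficients are normalized by the largest distance between a coupling of two given distributions and their product. Mordant and Segers asked whether, for Gaussian marginals, this maximum is attained by a jointly Gaussian coupling. We show that the answer is negative in every pair of dimensions other than $(1,1)$. The proof compares conditional probabilities threshold by threshold, as in the conditional convex order of Ansari and Fuchs. We then determine the maximum up to universal constants for all covariance matrices and any number of random vectors. It is an integral of rate-distortion functions, and it is attained up to a constant by matching binary digits after a decreasing rearrangement. For isotropic marginals of very different scales we obtain the exact leading term, uniformly in the dimensions.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

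One way to quantify the dependence between random vectors $X\sim\mu$ in $\R^p$ and $Y\sim\nu$ in $\R^q$ is to measure how far their joint law $\pi$ lies from the product $\mu\otimes\nu$. Mordant and Segers \cite{MS} use the quadratic Wasserstein distance $W_2$ and define the coefficient
\begin{equation}\label{eq:coef}
\mathfrak{D}(\pi):=\frac{W_2^2(\pi,\mu\otimes\nu)}{\sup_{\tilde\pi\in\Gamma(\mu,\nu)}W_2^2(\tilde\pi,\mu\otimes\nu)}\in[0,1],
\end{equation}
where $\Gamma(\mu,\nu)$ is the set of couplings. The denominator determines what maximal dependence means, and it is hard to compute; see \cite{CL,DG}. For Gaussian marginals, Mordant and Segers evaluated the supremum over \emph{jointly Gaussian} couplings. They left open whether it equals the supremum over all couplings \cite[Section 3.1]{MS}.

Recent results in the univariate case point towards a positive answer. Schrott \cite{Schrott} proved that the monotone couplings are extremal for standard normal marginals on the line, and Ansari \cite{Ansari} proved the same for two uniform marginals. In this paper we treat Gaussian random vectors and address three questions.
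\begin{itemize}
\item Is the maximal distance from independence attained by a Gaussian coupling?
\item If not, how large is it in terms of the two covariance matrices?
\item Which couplings come close to it?
\end{itemize}

\subsection{The extremal problem}

Let $\mu=N(0,\Sigma_1)$ and $\nu=N(0,\Sigma_2)$, where $\Sigma_1,\Sigma_2$ are non-zero and positive semi-definite. Their eigenvalues are denoted by $\alpha_1\ge\alpha_2\ge\cdots$ and $\beta_1\ge\beta_2\ge\cdots$, padded with zeros. Put
\[
\sM(\Sigma_1,\Sigma_2):=\sup_{\pi\in\Gamma(\mu,\nu)}W_2^2(\pi,\mu\otimes\nu),
\]
and let $\sG(\Sigma_1,\Sigma_2)$ be the same supremum restricted to Gaussian $\pi$. By \cite[Proposition 3.9]{MS},
\begin{equation}\label{eq:G}
\sG(\Sigma_1,\Sigma_2)=2\sum_j\Big(\alpha_j+\beta_j-\sqrt{\alpha_j^2+\beta_j^2}\Big).
\end{equation}
This value is attained by making the $j$th principal components of $X$ and $Y$ perfectly correlated for each $j$. Clearly $\sG\le\sM$, and the question of Mordant and Segers is whether $\sG=\sM$.

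\subsection{A rearranged coupling}\label{sec:rearr}

Our proof of Theorem \ref{thm:answer}\,(i) builds on the \emph{conditional convex order} of Ansari and Fuchs \cite{AF}. Let $V,V'$ be real random variables with the same continuous distribution function, and let $T,T'$ be random vectors. Then
\begin{equation}\label{eq:ccx}
(V,T)\ccx(V',T')\quad\text{means}\quad P(V>x\mid T)\le_{cx}P(V'>x\mid T')\quad\text{for all }x\in\R,
\end{equation}
where $\le_{cx}$ is the convex order. We take one idea from \cite{AF} and note two parallels.

The idea is that conditional transport costs can be compared one threshold $x$ at a time, through decreasing rearrangements of conditional probabilities. As for the parallels, the maximal elements of $\ccx$ are all pairs in which $V$ is a measurable function of $T$, whether monotone or not. Under a Gaussian coupling, a real predictor can determine at most one of several independent responses. Under a general coupling, it can determine all of them at once. The same effect appears in the counterexamples.

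Also, in \cite{AF} a rearrangement reduces a multivariate dependence structure to a bivariate one in which the dependence is monotone. The coupling below does something similar with binary digits. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

\begin{definition}[Rearranged coupling]\label{def:rearr}
Let $Z$ be a centered Gaussian vector whose non-degenerate principal components $Z_j$ have variances $v_j$. Give the $m$th binary digit of $\Phi(Z_j/\sqrt{v_j})$ the weight $v_j4^{1-m}$, $m\ge1$, and list the digits of all components in order of decreasing weight, breaking ties in a fixed way. The \emph{rearranged coupling} $\pi^{\downarrow}$ of two or more Gaussian distributions makes the $i$th digits of all their lists equal, for every $i$.
\end{definition}

Each list is a sequence of independent fair bits, so the coupling is well defined. Reading a list as a binary expansion reduces the random vector to a single uniform variable, and $\pi^\downarrow$ couples these variables comonotonically. In particular, under $\pi^\downarrow$ each vector is almost surely a function of the other.

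\subsection{Main results}

The first main result answers the question of Mordant and Segers.

\begin{theorem}[Gaussian couplings are not extremal]\label{thm:answer}\leavevmode
\begin{enumerate}[(i)]
\item If $p=q=1$, then $\sM=\sG$ for all variances.
\item For all $\Sigma_1,\Sigma_2$,
\[
\lim_{b\to\infty}\sM(\Sigma_1,b^2\Sigma_2)=2\tr\Sigma_1,\qquad
\lim_{b\to\infty}\sG(\Sigma_1,b^2\Sigma_2)=2\sum_{j\le\rank\Sigma_2}\alpha_j .
\]
Hence $\sM(\Sigma_1,b^2\Sigma_2)>\sG(\Sigma_1,b^2\Sigma_2)$ for all large $b$ whenever $\rank\Sigma_1>\rank\Sigma_2$.
\item For every $(p,q)\ne(1,1)$ there are positive definite $\Sigma_1,\Sigma_2$ with $\sM(\Sigma_1,\Sigma_2)>\sG(\Sigma_1,\Sigma_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Part (i) is a mild variant of Schrott's theorem \cite{Schrott}, which concerns equal variances. We include it to complete the dichotomy, with a short proof based on \eqref{eq:ccx}.
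\item The scales need not be extreme. Example \ref{ex:polar} gives $\sM(I_2,100)>2.18$, whereas $\sG(I_2,100)<2$.
\item The conclusion persists when all univariate marginals are standard normal (Example \ref{ex:standard}). It also holds for the other coefficient proposed in \cite{MS} (Proposition \ref{prop:reference}).
\end{enumerate}
\end{remark}

The second main result identifies the quantity that replaces \eqref{eq:G}. For a covariance matrix $\Sigma$ with eigenvalues $v_j$, define
\begin{equation}\label{eq:R}
R_\Sigma(s):=\frac12\sum_j\log^+\frac{v_j}{s},\qquad s>0,
\end{equation}
where $\log^+x:=\log\max\{x,1\}$. This is the rate-distortion function of $N(0,\Sigma)$, parametrized by the water level $s$; see \cite[Section 10.3]{CT}.

\begin{theorem}[Order of the maximal distance]\label{thm:order}
For all dimensions and all $\Sigma_1,\Sigma_2$,
\[
\frac1{151}\int_0^\infty\min\{R_{\Sigma_1},R_{\Sigma_2}\}\,ds
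\;\le\;W_2^2(\pi^\downarrow,\mu\otimes\nu)\;\le\;\sM(\Sigma_1,\Sigma_2)
\;\le\;4\int_0^\infty\min\{R_{\Sigma_1},R_{\Sigma_2}\}\,ds .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The rearranged coupling is thus extremal up to a factor that depends neither on the dimensions nor on the spectra. We have not optimized the constants.
\item Let $n_\Sigma(s)$ be the number of eigenvalues of $\Sigma$ above $s$. By \eqref{eq:G}, $\sG$ lies between $4-2\sqrt2$ and $2$ times
\[
\sum_j\min\{\alpha_j,\beta_j\}=\int_0^\infty\min\{n_{\Sigma_1},n_{\Sigma_2}\}\,ds .
\]
On the other hand, $R_\Sigma(s)=\frac12\int_s^\infty n_\Sigma(t)\,dt/t$. So Gaussian couplings are limited by the number of \emph{directions} visible at resolution $s$, and general couplings by the number of \emph{digits}.
\end{enumerate}
\end{remark}

The third main result gives the exact leading term for isotropic marginals.

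\begin{theorem}[Sharp asymptotics]\label{thm:sharp}
As $b/a\to\infty$, uniformly in $p,q\ge1$,
\[
\sM(a^2I_p,b^2I_q)=(1+o(1))\,2pa^2\Big(1-(a/b)^{q/p}\Big).
\]
\end{theorem}

\begin{remark}
In the same limit, $\sG=(1+o(1))\,2a^2\min\{p,q\}$. For $p$ much larger than $q\log(b/a)$, the ratio $\sM/\sG$ is therefore asymptotic to $\log(b/a)$. For $q\le p$ with $p$ much smaller than $q\log(b/a)$, it is asymptotic to $p/q$.
\end{remark}

\subsection{Contribution to the literature and structure of the paper}

The closest earlier results are the solution of the problem within the Gaussian family \cite{MS,DG} and the solutions for univariate marginals \cite{Ansari,Schrott}. To our knowledge, neither a counterexample nor the order of $\sM$ for general covariance matrices was known. We do not determine the exact value of $\sM$ for fixed general covariance matrices, nor the exact set of pairs for which $\sM=\sG$.

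Besides \cite{AF}, we use several ideas from other sources. Nies, Staudt and Munk \cite{NSM} showed that the joint transport cost tends to a conditional one, of the type studied by Wiesel \cite{Wiesel}, when one of the two metrics is inflated. Theorem \ref{thm:answer}\,(ii) is an instance of this phenomenon. Changing dimension by interleaving digits or by winding a curve is a classical device of communication theory \cite{Shannon}. The digit-by-digit lower bound follows the pattern of Assouad's lemma \cite{Assouad}. Bounding $W_2$ through stochastic integrals against a common Brownian motion is the method of Eldan, Mikulincer and Zhai \cite{EMZ}, which we combine with reverse water-filling.

Section \ref{sec:cond} links the extremal problem to the conditional convex order and gives an explicit counterexample. Section \ref{sec:ext} treats several random vectors and the Gaussian reference measure. Section \ref{sec:comp} compares the two normalizations. Quoted results are collected in Appendix \ref{app:aux}, and the proofs are in Appendix \ref{app:proofs}.

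\section{Reduction to conditional distributions}\label{sec:cond}

For random vectors $V$ and $T$, with $V$ square integrable, define the conditional transport cost
\[
\sK(V\mid T):=\E\,W_2^2\big(\cL(V\mid T),\cL(V)\big),
\]
where $\cL$ denotes the (conditional) law. The next lemma says that one can reach independence by first perturbing $Y$ and then removing what the perturbed vector still reveals about $X$.

\begin{lemma}[Two-step representation]\label{lem:twostep}
If $(X,Y)\sim\pi\in\Gamma(\mu,\nu)$, then
\[
W_2^2(\pi,\mu\otimes\nu)=\inf_{Y'}\big\{\E|Y-Y'|^2+\sK(X\mid Y')\big\},
\]
where the infimum is over all joint laws of $(X,Y,Y')$ with $(X,Y)\sim\pi$ and $Y'\sim\nu$. Moreover, $\sK(X\mid Y')\ge\sum_j\sK(X_j\mid Y')$.
\end{lemma}

For a real response, $\sK$ is governed by the conditional convex order. A version for rank-transformed responses is proved in \cite[Section 4.2]{AF}, and in the normal case there is an explicit formula. Let $\cI:=\varphi\circ\Phi^{-1}$ on $[0,1]$. This function is continuous, concave and symmetric about $1/2$, and it vanishes at $0$ and $1$.

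\begin{proposition}[Threshold formula]\label{prop:threshold}
If $V\sim N(0,\alpha)$, then
\begin{equation}\label{eq:threshold}
\sK(V\mid T)=2\alpha-2\sqrt\alpha\int_\R\E\,\cI\big(P(V>x\mid T)\big)\,dx .
\end{equation}
Consequently, for $V'\sim N(0,\alpha)$, the relation $(V,T)\ccx(V',T')$ implies $\sK(V\mid T)\le\sK(V'\mid T')$.
\end{proposition}

Both directions of Theorem \ref{thm:answer} follow from \eqref{eq:threshold}. For $p=q=1$, a noisy copy of $Y$ predicts no event of $X$ better than it predicts a half-line of $Y$ with the same probability. For large scales, $Y'$ has to stay close to $Y$, so every pair $(X_j,Y')$ can be kept close to a maximal element of $\ccx$.

The following example shows the effect in the lowest possible dimension.

\begin{example}[Polar coupling]\label{ex:polar}
Let $Y\sim N(0,b^2)$ and $U:=\Phi(Y/b)$, and write $e(u):=(\cos2\pi u,\sin2\pi u)$. Let $S\ge0$ be independent of $Y$ with $S^2\sim\chi_2^2$. Then $X:=S\,e(U)\sim N(0,I_2)$, and the polar angle of $X$ is comonotone with $Y$.

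Let $(X',Y')\sim\mu\otimes\nu$ be coupled with $(X,Y)$ in any way. Put $U':=\Phi(Y'/b)$ and $t:=\|Y-Y'\|_{L^2}$. Since $\Phi$ is $(2\pi)^{-1/2}$-Lipschitz, $\|e(U)-e(U')\|_{L^2}\le\sqrt{2\pi}\,t/b$. The variable $\langle e(U'),X'\rangle$ is standard normal, because $X'$ and $U'$ are independent. Using $\operatorname{Var}S=2-\pi/2$ and $\E S^4=\E|X'|^4=8$, we get from the Cauchy--Schwarz inequality
\[
\E\langle X,X'\rangle=\E\big[S\langle e(U'),X'\rangle\big]+\E\big[S\langle e(U)-e(U'),X'\rangle\big]
\le\sqrt{2-\pi/2}+4\sqrt\pi\,t/b .
\]
The cost of the coupling is $4-2\E\langle X,X'\rangle+t^2$. Minimizing the resulting bound over $t$ gives
\[
\sM(I_2,b^2)\ge4-2\sqrt{2-\pi/2}-\frac{16\pi}{b^2}.
\]
The right-hand side exceeds $2$ for $b^2\ge73$ and exceeds $2.18$ for $b^2=100$. By \eqref{eq:G}, $\sG(I_2,b^2)<2$ for every $b$.
\end{example}

\section{Extensions}\label{sec:ext}

\subsection{Several random vectors}

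De Keyser and Gijbels \cite{DG} extended \eqref{eq:coef} and \eqref{eq:G} to $k$ random vectors. Theorem \ref{thm:order} is the case $k=2$ of the following result, whose constants do not depend on $k$.

\begin{theorem}[Several Gaussian marginals]\label{thm:several}
Let $\mu_l=N(0,\Sigma_l)$ with $\Sigma_l\ne0$ for $l=1,\dots,k$. Put $\varrho:=\mu_1\otimes\dots\otimes\mu_k$ and
\[
\mathsf R:=\int_0^\infty\Big(\sum_{l}R_{\Sigma_l}(s)-\max_lR_{\Sigma_l}(s)\Big)ds .
\]
Then $W_2^2(\pi,\varrho)\le4\,\mathsf R$ for every coupling $\pi$ of $\mu_1,\dots,\mu_k$, and $W_2^2(\pi^\downarrow,\varrho)\ge\mathsf R/151$.
\end{theorem}

\subsection{The Gaussian reference measure}

The other coefficient of \cite{MS} uses the standard normal law $\gamma_d$ on $\R^d$ as a reference. It normalizes
\[
T(\pi):=W_2^2(\pi,\gamma_{p+q})-W_2^2(\mu,\gamma_p)-W_2^2(\nu,\gamma_q)
\]
by its supremum, and the open question was posed for this supremum too.

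\begin{proposition}[Change of reference]\label{prop:reference}
Let $\Sigma_1,\Sigma_2$ be positive definite. The supremum of $T$ over $\Gamma(\mu,\nu)$ is $\sM(\Sigma_1^{1/2},\Sigma_2^{1/2})$, and its supremum over the Gaussian couplings is $\sG(\Sigma_1^{1/2},\Sigma_2^{1/2})$.
\end{proposition}

All three main theorems therefore carry over to $T$, with each covariance matrix replaced by its square root.

\section{Comparison with the Gaussian normalization}\label{sec:comp}

The quasi-Gaussian coefficient of \cite{MS} has $\sG$ in place of $\sM$ in the denominator. For a Gaussian law $\pi$, it therefore equals $(\sM/\sG)\,\mathfrak D(\pi)$. It is common to standardize the coordinates beforehand, but this does not keep the factor $\sM/\sG$ bounded.

\begin{example}[Standard normal margins]\label{ex:standard}
Let $\Sigma_1=I_p$ and let $\Sigma_2$ be the $q\times q$ matrix of ones. Both are correlation matrices, and the only non-zero eigenvalue of $\Sigma_2$ is $q$. Thus $\sG<2$, and Example \ref{ex:polar} together with Lemma \ref{lem:basic} gives $\sM>\sG$ for $p\ge2$ and $q\ge73$. By Theorem \ref{thm:sharp},
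\[
\sM=(1+o(1))\,2p\big(1-q^{-1/(2p)}\big)\qquad\text{as }q\to\infty,
\]
uniformly in $p$. As $p,q\to\infty$, the coefficient \eqref{eq:coef} thus tends to $0$ uniformly over all Gaussian couplings, including those whose quasi-Gaussian coefficient equals $1$. By continuity, the same happens for positive definite correlation matrices close enough to $\Sigma_2$.
\end{example}

\appendix

\section{Auxiliary results}\label{app:aux}

We write $I(\cdot\,;\cdot)$ for mutual information and $h$ for differential entropy, both in nats. The following four results are quoted from the literature.

\begin{lemma}[Borell's inequality \cite{Borell}; for functions see {\cite[Theorem 1.2]{MN}}]\label{lem:borell}
Let $(\eta,\eta')$ be standard bivariate normal with correlation $\rho\in(0,1)$. Let $f,g\colon\R\to[0,1]$ be measurable with $\E f(\eta)=P(\eta>x)$ and $\E g(\eta')=P(\eta'>y)$. Then $\E f(\eta)g(\eta')\le P(\eta>x,\eta'>y)$.
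\end{lemma}

\begin{lemma}[Innovations {\cite[Chapter 7]{LS}} and Duncan's formula \cite{Duncan}]\label{lem:duncan}
Let $Z$ be a square-integrable random vector, independent of a standard Brownian motion $W$ of the same dimension. Let $t\mapsto C_t$ be a bounded, measurable, deterministic matrix function. Put $\theta_t:=\int_0^tC_sZ\,ds+W_t$ and $m_t:=\E[Z\mid\theta_{[0,t]}]$. Then $B_t:=\theta_t-\int_0^tC_sm_s\,ds$ is a standard Brownian motion, and
\[
I(Z;\theta_{[0,t]})=\frac12\int_0^t\E|C_s(Z-m_s)|^2\,ds .
\]
\end{lemma}

\begin{lemma}[Dimensional Talagrand inequality \cite{BWO,BGG}]\label{lem:talagrand}
If $\kappa$ is a law on $\R^p$ with a density and finite second moment, then
\[
W_2^2(\kappa,\gamma_p)\le\int|x|^2\,d\kappa+p-2p\exp\Big(\frac{h(\kappa)-h(\gamma_p)}p\Big).
\]
\end{lemma}

\begin{lemma}[Gaussian source coding {\cite[Chapter 10]{CT}}]\label{lem:shannon}
For $X\sim\gamma_n$, let $D(n,L)$ be the infimum of $\E|X-\E[X\mid J]|^2$ over all functions $J$ of $X$ with at most $L$ values. If $n\to\infty$ and $n^{-1}\log L\to r\in(0,\infty)$, then $\limsup D(n,L)/n\le e^{-2r}$.
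\end{lemma}

We also need some elementary properties of $\sM$.

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item $\sM$ is symmetric, depends only on the non-zero eigenvalues, and satisfies $\sM(c\Sigma_1,c\Sigma_2)=c\,\sM(\Sigma_1,\Sigma_2)$ for $c>0$.
\item $\sM(\Sigma_1,\Sigma_2)\le2\tr\Sigma_1$.
\item $\sM(\Sigma_1\oplus\Sigma_1',\Sigma_2\oplus\Sigma_2')\ge\sM(\Sigma_1,\Sigma_2)+\sM(\Sigma_1',\Sigma_2')$, where $\sM:=0$ if an argument is zero.
\item $\sM$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the behavior of $W_2$ under isometries and dilations. For (ii), keep $Y$ and replace $X$ by an independent copy. For (iii), take products of couplings and use that $W_2^2$ is additive over products.

For (iv), note that every coupling is the law of $(\Sigma_1^{1/2}\xi,\Sigma_2^{1/2}\eta)$ for some coupling of standard normal vectors $\xi,\eta$. For fixed $(\xi,\eta)$, changing the two square roots moves both this law and the product measure by at most the Frobenius norm of the change, in $W_2$. By the triangle inequality, $\sqrt{\sM}$ is a Lipschitz function of $(\Sigma_1^{1/2},\Sigma_2^{1/2})$.
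\end{proof}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:answer}}

We first prove the two results of Section \ref{sec:cond}.

\begin{proof}[Proof of Lemma \ref{lem:twostep}]
Let $(X',Y')\sim\mu\otimes\nu$ be coupled with $(X,Y)$. Given $Y'$, the vector $X'$ has law $\mu$, so $\E|X-X'|^2\ge\sK(X\mid Y')$. This proves that the left-hand side is at least the infimum.

Conversely, given $(X,Y,Y')$, construct $X'$ such that, conditionally on $Y'$, the pair $(X,X')$ is an optimal coupling of $\cL(X\mid Y')$ and $\mu$. Such couplings can be chosen measurably \cite[Corollary 5.22]{Villani}. Then $X'$ is independent of $Y'$ and $\E|X-X'|^2=\sK(X\mid Y')$. The last assertion holds because a coupling of two vectors induces couplings of their coordinates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
Let $\kappa$ be a law on $\R$ with finite second moment, and let $Q\sim\kappa$ be an increasing function of $N\sim\gamma_1$. The event $\{Q>x\}$ is an upper half-line in $N$, so $\E[N1_{\{Q>x\}}]=\cI(\kappa(x,\infty))$. Since $Q=\int(1_{\{Q>x\}}-1_{\{0>x\}})\,dx$ and $\E N=0$, Fubini's theorem gives $\E[NQ]=\int\cI(\kappa(x,\infty))\,dx$. The comonotone coupling is optimal on the line, and hence
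\[
W_2^2(\kappa,N(0,\alpha))=\int x^2\,d\kappa+\alpha-2\sqrt\alpha\int_\R\cI(\kappa(x,\infty))\,dx .
\]
Taking $\kappa=\cL(V\mid T)$ and averaging yields \eqref{eq:threshold}. Monotonicity follows because $-\cI$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:answer}]
(i) Write $X=\sqrt\alpha\,\xi$ and $Y=\sqrt\beta\,\eta$, where $\xi,\eta$ are arbitrarily coupled standard normal variables. Let $\rho:=\beta/\sqrt{\alpha^2+\beta^2}$ and $\eta':=\rho\eta+\sqrt{1-\rho^2}\,N$, with $N\sim\gamma_1$ independent of $(\xi,\eta)$. We claim that
\begin{equation}\label{eq:borellccx}
(\xi,\eta')\ccx(\eta,\eta').
\end{equation}
Fix $x$ and put $f(\eta):=P(\xi>x\mid\eta)$. The variables $A:=P(\xi>x\mid\eta')=\E[f(\eta)\mid\eta']$ and $A':=P(\eta>x\mid\eta')$ have the same mean. Denote their decreasing rearrangements on $(0,1)$ by $A^*$ and $A'^*$. For $t=P(\eta'>y)$, Lemma \ref{lem:borell} gives
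\[
\int_0^tA^*(u)\,du=\sup_{0\le g\le1,\ \E g(\eta')=t}\E f(\eta)g(\eta')\le\E\big[A'1_{\{\eta'>y\}}\big]\le\int_0^tA'^*(u)\,du .
\]
By the Hardy--Littlewood--P\'olya theorem, $A\le_{cx}A'$. This proves \eqref{eq:borellccx}.

Since $\cL(\eta\mid\eta')=N(\rho\eta',1-\rho^2)$, we have $\sK(\eta\mid\eta')=2-2\sqrt{1-\rho^2}$. Lemma \ref{lem:twostep} with $Y'=\sqrt\beta\,\eta'$ and Proposition \ref{prop:threshold} now give
\[
W_2^2(\pi,\mu\otimes\nu)\le2\beta(1-\rho)+2\alpha\big(1-\sqrt{1-\rho^2}\big)=2\big(\alpha+\beta-\sqrt{\alpha^2+\beta^2}\big)=\sG .
\]

(ii) The limit of $\sG$ follows from \eqref{eq:G}, and $\sM\le2\tr\Sigma_1$ by Lemma \ref{lem:basic}. For the lower bound we may assume that $\Sigma_1$ is diagonal and positive definite. The law of $Y_0\sim N(0,\Sigma_2)$ has no atoms, so there is a Borel map $f$ with $X:=f(Y_0)\sim\mu$. Let $\pi_b$ be the law of $(X,bY_0)$.

Choose $Y'=bY_b$ attaining the infimum in Lemma \ref{lem:twostep} for $\pi_b$, which is possible by taking an optimal coupling. Then $Y_b$ has the law of $Y_0$, and $\E|Y_0-Y_b|^2\le2\tr\Sigma_1/b^2$. For every Borel set $B$,
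\begin{equation}\label{eq:sets}
P(Y_0\in B,\,Y_b\notin B)\to0\qquad\text{as }b\to\infty .
\end{equation}
Indeed, choose a compact set $K\subset B$ and an open set $O\supset B$ with $P(Y_0\in O\setminus K)<\varepsilon$. The probability in \eqref{eq:sets} is at most $\varepsilon+P(|Y_0-Y_b|\ge\operatorname{dist}(K,O^c))$.

Fix $j$ and $x$, and put $A_b:=P(X_j>x\mid Y_b)$. Applying \eqref{eq:sets} to $\{f_j>x\}$ and to its complement, we get
\[
\E\min\{A_b,1-A_b\}\le P\big(1_{\{X_j>x\}}\ne1_{\{f_j(Y_b)>x\}}\big)\to0 .
\]
By symmetry and concavity of $\cI$, it follows that $\E\,\cI(A_b)\le\cI(\E\min\{A_b,1-A_b\})\to0$. Concavity also gives $\E\,\cI(A_b)\le\cI(P(X_j>x))=\varphi(x/\sqrt{\alpha_j})$, which is integrable in $x$. Dominated convergence in \eqref{eq:threshold} yields $\sK(X_j\mid Y_b)\to2\alpha_j$. By Lemma \ref{lem:twostep}, $\liminf_{b\to\infty}\sM(\Sigma_1,b^2\Sigma_2)\ge2\tr\Sigma_1$.

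(iii) By symmetry we may assume $p\ge2$. Take $\Sigma_1=I_p$ and $\Sigma_2$ of rank one. By (ii), $\sM>\sG$ once $\Sigma_2$ is large enough. Both functions are continuous, so the inequality persists for $\Sigma_2+\varepsilon I_q$ with small $\varepsilon>0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:several}}

The lower bound rests on the fact that a binary digit cannot be changed often at low cost.

\begin{lemma}[Cost of changing a digit]\label{lem:digit}
Let $U,U'$ be uniform on $(0,1)$. If their $m$th binary digits differ with probability $c$, then $\E(U-U')^2\ge4^{-m-1}c^3$.
\end{lemma}

\begin{proof}
Let $A$ be the event that the digits differ, and let $d(u)$ be the distance from $u$ to $2^{-m}\mathbb Z$. On $A$ there is a point of this grid between $U$ and $U'$, so $|U-U'|\ge d(U)+d(U')$. Both $d(U)$ and $d(U')$ are uniform on $[0,\delta]$ with $\delta:=2^{-m-1}$. By the Hardy--Littlewood rearrangement inequality, each has integral at least $\int_0^c\delta u\,du=\delta c^2/2$ over $A$. Thus $\delta c^2\le\E[|U-U'|1_A]\le\sqrt c\,\|U-U'\|_{L^2}$.
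\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:several}]
Pass to principal components in each block and delete the degenerate ones. Write $Z=(Z_j)_j$ for the concatenation of the $k$ blocks and $v_j>0$ for the variance of $Z_j$. Within each block, the coordinates are independent.

\emph{Upper bound.} Let $Z\sim\pi$. Apply Lemma \ref{lem:duncan} with the diagonal projections
\[
C_t:=\operatorname{diag}\big(1_{\{t>1/v_j\}}\big),
\]
so that coordinate $j$ is observed from time $1/v_j$ on. Define $Z':=\int_0^\infty t^{-1}C_t\,dB_t$. The integrand is deterministic and diagonal, and $\int_{1/v_j}^\infty t^{-2}dt=v_j$. Hence $Z'\sim\varrho$.

Put $\epsilon(t):=\E|C_t(Z-m_t)|^2$. We have $dB_t=dW_t+C_t(Z-m_t)\,dt$, where $W$ is independent of $Z$ and $Z-m_t$ is orthogonal to all functions of $\theta_{[0,t]}$. Therefore
\[
\E\Big\langle Z,\int_0^Tt^{-1}C_t\,dB_t\Big\rangle=\int_0^Tt^{-1}\,\E\langle Z,C_t(Z-m_t)\rangle\,dt=\int_0^T\frac{\epsilon(t)}t\,dt .
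\]
Let $T\to\infty$ and write $1/t=\int_0^{1/t}ds$. Tonelli's theorem and Duncan's formula give
\begin{equation}\label{eq:cov}
\E\langle Z,Z'\rangle=\int_0^\infty\!\!\int_0^{1/s}\epsilon(t)\,dt\,ds=2\int_0^\infty I(Z;\theta_{[0,1/s]})\,ds .
\end{equation}
Mutual information does not increase if we retain only block $l$ of both $Z$ and $\theta$. This block consists of independent Gaussian channels with Gaussian inputs, and at time $t$ channel $j$ has signal-to-noise ratio $v_j(t-1/v_j)^+$. Consequently,
\[
I(Z;\theta_{[0,t]})\ge\sum_{j\text{ in block }l}\frac12\log\big(1+v_j(t-1/v_j)^+\big)=R_{\Sigma_l}(1/t)\qquad\text{for every }l .
\]
By \eqref{eq:cov}, $\E\langle Z,Z'\rangle\ge2\int_0^\infty\max_lR_{\Sigma_l}\,ds$. Since $\int_0^v\log(v/s)\,ds=v$, we also have
\[
\E|Z|^2=\E|Z'|^2=\sum_jv_j=2\int_0^\infty\sum_lR_{\Sigma_l}\,ds .
\]
Hence $W_2^2(\pi,\varrho)\le\E|Z-Z'|^2\le4\,\mathsf R$.

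\emph{Lower bound.} Let $Z\sim\pi^\downarrow$, and let $Z'\sim\varrho$ be coupled with $Z$ in any way. Denote by $w_1^l\ge w_2^l\ge\cdots$ the weights in the list of block $l$. Call position $i$ of block $l$ \emph{lost} if the corresponding digits of $Z$ and $Z'$ differ with probability at least $1/4$.

The $i$th digits of two different blocks are equal for $Z$, but differ with probability $1/2$ for $Z'$. So position $i$ is lost in at least one block of every pair, that is, in all blocks but at most one. Let $N_l(s):=\#\{i:w_i^l>s\}$. All lists are decreasing, so $\#\{i:\max_lw_i^l>s\}=\max_lN_l(s)$. The total weight $w$ of the lost digits therefore satisfies
\[
w\ge\sum_i\Big(\sum_lw_i^l-\max_lw_i^l\Big)=\int_0^\infty\Big(\sum_lN_l(s)-\max_lN_l(s)\Big)ds .
\]
A coordinate with $v_j>s$ has $\lceil\log_4(v_j/s)\rceil$ digits of weight above $s$, whence $N_l\ge R_{\Sigma_l}/\log2$. The function $r\mapsto\sum_lr_l-\max_lr_l$ is non-decreasing in each argument and positively homogeneous. Thus $w\ge\mathsf R/\log2$.

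Now consider a coordinate $j$ with a lost digit, and let $m$ be its first lost digit. The lost digits of this coordinate have total weight at most $\frac43v_j4^{1-m}$. Since $\Phi$ is $(2\pi)^{-1/2}$-Lipschitz, Lemma \ref{lem:digit} gives
\[
\E(Z_j-Z_j')^2\ge2\pi v_j\,4^{-m-1}\,4^{-3}=\frac{3\pi}{2048}\cdot\frac43\,v_j4^{1-m}.
\]
Summing over $j$ yields
\[
\E|Z-Z'|^2\ge\frac{3\pi}{2048}\,w\ge\frac{3\pi}{2048\log2}\,\mathsf R\ge\frac{\mathsf R}{151}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

For the lower bound we reduce $X$ to a discrete real variable and couple this variable comonotonically with $Y$.

\begin{lemma}[Quantized comonotone coupling]\label{lem:quant}
For all integers $n,L\ge1$ and all $b,\delta>0$,
\[
\sM(I_n,b^2)\ge2n-2\sqrt{nD(n,L)}-4(n+1)\Big(\frac n{\pi b^2\delta^2}+2L\delta\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $J\in\{1,\dots,L\}$ be a function of $X\sim\gamma_n$. Put $c(J):=\E[X\mid J]$ and $D:=\E|X-c(J)|^2$. Couple $X$ with $Y\sim N(0,b^2)$ in such a way that $J=q_J(U)$, where $U:=\Phi(Y/b)$ and $q_J$ is the quantile function of $J$.

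Let $(X',Y')\sim\mu\otimes\nu$ be optimally coupled with $(X,Y)$, and put $U':=\Phi(Y'/b)$ and $J':=q_J(U')$. The optimal cost is at most $2n$, so $\E(U-U')^2\le n/(\pi b^2)$. If $J\ne J'$, then either $|U-U'|>\delta$ or $U$ is within $\delta$ of one of the fewer than $L$ jumps of $q_J$. Hence
\[
P(J\ne J')\le\frac n{\pi b^2\delta^2}+2L\delta .
\]
The variable $J'$ has the law of $J$ and is independent of $X'$, so $\E\langle c(J'),X'\rangle=0$. By H\"older's inequality and $\|c(J)\|_{L^4}\le\|X\|_{L^4}\le\sqrt{n+1}$,
\[
\E\langle X,X'\rangle=\E\langle X-c(J),X'\rangle+\E\langle c(J)-c(J'),X'\rangle\le\sqrt{nD}+2(n+1)\sqrt{P(J\ne J')} .
\]
The cost is at least $\E|X-X'|^2=2n-2\E\langle X,X'\rangle$. It remains to optimize over $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By scaling we may take $a=1$. Put $\ell:=\log b$, $x:=p/q$ and $\psi(y):=2y(1-e^{-\ell/y})$. The claim is that $\sM/(q\psi(x))\to1$ as $b\to\infty$, uniformly in $p$ and $q$.

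\emph{Upper bound.} Given any coupling $(X,Y)$, let $Y':=\rho Y+N$, where $\rho:=\sqrt{1-b^{-2}}$ and $N\sim\gamma_q$ is independent of $(X,Y)$. Then $Y'\sim\nu$, and
\[
\E|Y-Y'|^2=2qb^2(1-\rho)\le2q,\qquad I(X;Y')\le I(Y;Y')=q\ell .
\]
Apply Lemma \ref{lem:talagrand} to $\cL(X\mid Y')$, which has a density almost surely because $I(X;Y')<\infty$. Jensen's inequality then gives $\sK(X\mid Y')\le2p(1-e^{-I(X;Y')/p})\le q\psi(x)$. By Lemma \ref{lem:twostep} and Lemma \ref{lem:basic}\,(ii),
\[
\sM\le\min\{2p,\ 2q+q\psi(x)\}.
\]
If $x\le\sqrt\ell$, then $q\psi(x)\ge2p(1-e^{-\sqrt\ell})$, and the first bound suffices. If $x>\sqrt\ell$, then $\psi(x)\ge\psi(\sqrt\ell)\to\infty$ because $\psi$ is increasing, and the second bound suffices.

\emph{Lower bound for $q=1$.} We show that
\begin{equation}\label{eq:qone}
\liminf_{b\to\infty}\ \inf_{n\ge1}\ \frac{\sM(I_n,b^2)}{\psi(n)}\ge1 .
\end{equation}
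It suffices to consider sequences $(b,n)$ with $b\to\infty$ and $\ell/n\to r\in[0,\infty]$.

Suppose first that $r>0$, so that $n=O(\ell)$. Fix $\varepsilon\in(0,1)$ and apply Lemma \ref{lem:quant} with $L=\lfloor b^{1-\varepsilon}\rfloor$ and $\delta=b^{-1+\varepsilon/2}$. The expression in parentheses there is at most $nb^{-\varepsilon}+2b^{-\varepsilon/2}$, which tends to $0$. If $r<\infty$, then $n\to\infty$, and Lemma \ref{lem:shannon} gives $\limsup D(n,L)/n\le e^{-2(1-\varepsilon)r}$. If $r=\infty$, then $K^n\le L$ eventually for each fixed $K$. Quantizing each coordinate with $K$ values gives $D(n,L)/n\le D(1,K)$ eventually, so $D(n,L)/n\to0$. In both cases,
\[
\liminf\frac{\sM(I_n,b^2)}{2n}\ge1-e^{-(1-\varepsilon)r}.
\]
Since $\psi(n)/(2n)\to1-e^{-r}$, letting $\varepsilon\downarrow0$ settles the case $r>0$.

If $r=0$, fix $C>0$. Eventually $n\ge\lfloor C\ell\rfloor$, so Lemma \ref{lem:basic}\,(iii) and the previous case give $\liminf\sM(I_n,b^2)/(2\ell)\ge C(1-e^{-1/C})$. The right-hand side tends to $1$ as $C\to\infty$, and $\psi(n)\le2\ell$. This proves \eqref{eq:qone}.

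\emph{Lower bound for general $q$.} If $p\le q$, Lemma \ref{lem:basic}\,(iii) and \eqref{eq:qone} give
\[
\sM\ge p\,\sM(1,b^2)\ge(1-o(1))\,2p\ge(1-o(1))\,q\psi(x).
\]
If $p>q$, split the coordinates of $X$ into $q$ groups of sizes $1\le n_i\le x+1$, and pair each group with one coordinate of $Y$. Since $\psi(y)/y$ is decreasing, the same two results give
\[
\sM\ge(1-o(1))\sum_{i=1}^q\psi(n_i)\ge(1-o(1))\,2p\big(1-e^{-\ell/(x+1)}\big).
\]
Finally, by concavity of $t\mapsto1-e^{-t}$,
\[
\frac{1-e^{-\ell/(x+1)}}{1-e^{-\ell/x}}\ge\max\Big\{\frac x{x+1},\ 1-e^{-\ell/(x+1)}\Big\}.
\]
The right-hand side tends to $1$ uniformly in $x$: use the first entry for $x\ge\sqrt\ell$ and the second otherwise.
\end{proof}

\subsection{Remaining proof of Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition \ref{prop:reference}]
Put $A:=(\Sigma_1\oplus\Sigma_2)^{1/4}$ and $\tilde\varrho:=N(0,\Sigma_1^{1/2})\otimes N(0,\Sigma_2^{1/2})$. For $Z\sim\pi$, let $\tilde\pi$ be the law of $A^{-1}Z$. The map $\pi\mapsto\tilde\pi$ is a bijection from $\Gamma(\mu,\nu)$ onto the couplings of the two factors of $\tilde\varrho$, and it preserves Gaussianity in both directions. If $N\sim\gamma_{p+q}$, then $AN\sim\tilde\varrho$ and $\langle Z,N\rangle=\langle A^{-1}Z,AN\rangle$. Using $W_2^2(N(0,\Sigma),\gamma_d)=\tr\Sigma+d-2\tr\Sigma^{1/2}$, we obtain
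\[
T(\pi)=2\tr A^2-2\sup\E\langle Z,N\rangle=W_2^2(\tilde\pi,\tilde\varrho),
\]
where the supremum is over all couplings of $\pi$ and $\gamma_{p+q}$. Both assertions follow.
\end{proof}

\end{document}
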